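# Robust high-order convergence of projector splitting for Tucker tensors and tree tensor networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubich, Vandereycken and Walach proved a first-order error bound, independent of small singular values, for the projector-splitting integrator for Tucker tensors. We show that the same fixed-rank sweep, given suitable increments, attains every order on every tree tensor network, without rank augmentation or truncation. We also analyse the symmetric (Strang) sweep, which is known not to be robustly of second order. It satisfies a uniform second-order bound whenever the retained singular values exceed a constant times $h^2$, where $h$ is the step size. Lifting smaller singular values to this level gives a robust second-order method. The scale $h^2$ is sharp.

## 1. Introduction

Consider the approximation of a tensor differential equation

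$$\dot A(t)=F(t,A(t)),\qquad 0\le t\le T,$$

by tensors $Y_n\approx A(t_n)$ of prescribed rank, where $t_n=nh$. Let $\varepsilon$ bound the component of $F$ normal to the low-rank manifold. An error bound is *robust* if neither its constants nor its step-size restriction depend on small singular values. The main theorem of Lubich, Vandereycken and Walach [1] is the robust bound

$$\|Y_n-A(t_n)\|\le c_1h+c_2\varepsilon$$

for the Tucker projector-splitting integrator.

### Previous results

*First order.* The same bound holds for the matrix and tensor-train integrators [2, 3] and for tree tensor networks [4].

*Higher order for tensors.* Projected Runge–Kutta methods [6] enlarge the rank and truncate, and their robust order is tied to the stage orders. Step-truncation methods [7] reach high order by adapting the rank. Kusch and Sulz [8] recently proved robust second order for basis-update and Galerkin (BUG) integrators for Tucker tensors and tree tensor networks. Their methods use augmented bases and truncation, and their bounds benefit from the smaller normal component at the augmented rank.

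*Higher order for matrices.* High-order BUG methods are analysed in [11, 12, 13]. Zhang and Hu [9] showed that the fixed-rank matrix projector-splitting integrator has robust order $p$ when given sufficiently accurate increments, and they exhibited schemes of orders 2, 3 and 4. For $n_1\times n_2$ matrices of rank $r$, they assume a spectral-norm bound on the normal component. Their estimate has a factor $\sqrt{\min(n_1,n_2)}$ and requires $h\le 1/(\sqrt{2r}L)$, where $L$ is the Lipschitz constant of $F$.

*The symmetric sweep.* For tensor trains this is the standard one-site TDVP algorithm [5]. Second order is widely observed, but the known robust bound is of first order [3]. Zhang [10] disproved robust second order, using a matrix example with a singular value of size $h^3$.

### New results

1. **Every order at fixed rank** (Theorem 1). On a tree with $m$ edges, the sweep with suitable increments has error $O(\delta+\gamma\sqrt m\,\varepsilon+h^p)$ for any $p$. Here $\delta$ is the initial error, and $\gamma$ is a constant of the format, equal to 2 in the usual low-rank Tucker regime. Ranks and mode sizes enter the constants and the step-size restriction only through $\gamma$. One sweep and one new evaluation of $F$ per step suffice.
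2. **Second order for the symmetric sweep** (Theorem 2). The unmodified method has error $O(\delta+\varepsilon+h^2)$ if the retained singular values stay above $K_0h^2$. With a simple lifting step, no condition on singular values is needed.
3. **Sharpness** (Theorem 3). The threshold $K_0h^2$ cannot be replaced by any $o(h^2)$.

The strategy of improving the increment is taken from [9]. Our proof is different and rests on a cone estimate for the exact flow (Lemmas 2–4). To my knowledge, Theorems 2 and 3 are new even for matrices. As in [1], the setting is nonstiff: the constants depend on $L$.

## 2. Setting and statements

### 2.1 Formats

Fix a rooted tree with vertices $1,\dots,m+1$, numbered in depth-first post-order, so that $m+1$ is the root. Edge $j$ joins vertex $j\le m$ to its parent. Vertex $x$ carries a finite-dimensional real or complex Hilbert space $H_x$, possibly of dimension one. Let $H=\bigotimes_xH_x$, with Euclidean norm $\|\cdot\|$. The operator norm is $\|\cdot\|_2$.

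Cutting edge $j$ gives $H=H_j^-\otimes H_j^+$, where $H_j^-$ belongs to the subtree of $j$. This turns a tensor $X$ into a matrix, whose rank is denoted by $\operatorname{rank}_jX$. Operators acting only on $H_j^-$ are called *left*, and those acting only on $H_j^+$ are called *right*. All projectors are orthogonal, and $P^\perp=I-P$.

Given ranks $r_j\ge1$, put $r=\max_jr_j$ and

$$\mathcal V=\{X\in H:\operatorname{rank}_jX\le r_j\text{ for all }j\}.$$

Let $\sigma_j(X)$ be the $r_j$-th singular value at edge $j$, and let $\sigma(X)=\min_j\sigma_j(X)$. A star gives the Tucker format, a path gives tensor trains, and a single edge gives matrices.

For an edge $j$ at a vertex $x$, let $n_{x,j}$ be $\dim H_x$ times the product of the ranks of the other edges at $x$. If $n_{x,j}\le r_j$, the constraint at $j$ follows from the others, and contracting that edge leaves $\mathcal V$ unchanged. We therefore assume without loss of generality that $n_{x,j}>r_j$ always holds, and that $m\ge1$. Define

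$$\gamma=\max_{x,j}\Big\lceil\frac{n_{x,j}}{n_{x,j}-r_j}\Big\rceil\le r+1 .$$

For Tucker tensors of size $n_1\times\dots\times n_d$ with $2r_i\le n_i$ and $2r_i\le\prod_{k\ne i}r_k$, we have $m=d$ and $\gamma=2$.

The set $\mathcal V$ consists exactly of the tensors represented by a network with one tensor per vertex and bond dimensions $r_j$; see [14]. By QR factorizations, a network can be *centred* at any vertex or edge, meaning that all other tensors are isometries directed towards the centre. Centring at edge $j$ gives $r_j$-dimensional spaces $U\subset H_j^-$ and $V\subset H_j^+$ with $X\in U\otimes V\subset\mathcal V$.

For a rank-deficient matrix, the orthonormal QR factor may be completed arbitrarily. All results hold for every such choice.

### 2.2 Assumptions

**(A1)** $F$ is continuous, $\|F\|\le B$, and $F(t,\cdot)$ has Lipschitz constant $L>0$.

**(A2)** There is $\rho\in(0,\infty]$ with the following property. Let $X\in\mathcal V$ satisfy $\|X-A(t)\|<\rho$ and $\operatorname{rank}_jX=r_j$. Then

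$$\|P^\perp Q^\perp F(t,X)\|\le\varepsilon,$$

where $P$ and $Q$ are the left and right projectors onto the column and row spaces of $X$ at edge $j$.

The mode-wise hypothesis of [1] implies (A2). So does the usual hypothesis that $F$ is within $\varepsilon$ of the tangent spaces of the fixed-rank manifold, because that manifold is dense in $\mathcal V$. Put

$$\Lambda=\max(L,2B/\rho),\qquad h_*=\frac1{64\sqrt{\gamma m}\,\Lambda}.$$

An initial tensor $Y^0\in\mathcal V$ with $\|Y^0-A(0)\|\le\delta$ is given.

Each global upper bound below is asserted provided that its right-hand side is at most $\rho/8$. By induction on the steps, this keeps the iterates in the region covered by (A2). The proviso is void if $\rho=\infty$.

### 2.3 The sweep

We recall the integrator of [1, 4] on an interval $[t,t+\tau]$. Centre the network at the root. Walk around the tree depth first, moving the centre along by QR factorizations.

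When the walk descends edge $j$, the network outside the subtree of $j$ defines an $r_j$-dimensional space $V_j\subset H_j^+$. Let $Q_j$ be its right projector. Once the children $c$ of $j$ have been processed, they have new spaces $U_c\subset H_c^-$ with projectors $P_c$. Put $\widehat P_j=\prod_cP_c$, and perform two substeps.

- **K-step.** Evolve the tensor at vertex $j$ by $\dot y=\widehat P_jQ_jF(s,y)$. A QR factorization then gives the new space $U_j\subset H_j^-$, with left projector $P_j\le\widehat P_j$.
- **S-step.** Evolve the bond matrix on edge $j$ by $\dot y=-P_jQ_jF(s,y)$. Call the resulting full tensor $Y^{(j)}$, and return to the parent.

Finally, evolve the root tensor by $\dot y=P_1\cdots P_mF(s,y)$. Every substep is solved exactly over $[t,t+\tau]$, starting from the result of the previous one. We write $Y^{(0)}=Y$ for the input. For a star, this is the Tucker integrator of [1].

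Let $\mathcal R(Y,\Delta)$ denote the result of a sweep over unit time with the constant right-hand side $\Delta$. Computing it requires only contractions of $\Delta$ with the current bases, and QR factorizations.

The *symmetric step* $\Psi_{t,h}$ consists of a sweep over $[t,t+h/2]$, followed by the same walk and substeps in reverse order over $[t+h/2,t+h]$.

### 2.4 Results

Fix $p\ge1$. Let $c_i=i/p$ for $1\le i\le p$, let $\ell_l$ be the Lagrange polynomials for these nodes, and put $w_{il}=\int_0^{c_i}\ell_l$. With $Y_0=Y^0$, Picard iteration gives the one-step method

$$X_i^0=Y_n,\qquad X_i^{k+1}=\mathcal R\Big(Y_n,\;h\sum_{l=1}^pw_{il}F(t_n+c_lh,X_l^k)\Big),\qquad Y_{n+1}=X_p^p. \tag{1}$$

With the Adams–Bashforth coefficients $\alpha_l$ of order $p$, we also consider

$$Y_{n+1}=\mathcal R\Big(Y_n,\;h\sum_{l=0}^{p-1}\alpha_lF(t_{n-l},Y_{n-l})\Big), \tag{2}$$

started by $p-1$ steps of (1). Both methods evaluate $F$ only on $\mathcal V$.

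**Theorem 1.** Assume (A1) and (A2).

(a) Let $Y\in\mathcal V$ satisfy $\|Y-A(t)\|\le\rho/4$, and let $Z$ solve $\dot Z=F(s,Z)$ with $Z(t)=Y$. For $0<\tau\le\min(h_*,T-t)$ and every $\Delta\in H$,

$$\|\mathcal R(Y,\Delta)-Z(t+\tau)\|\le2\|Y+\Delta-Z(t+\tau)\|+18\gamma\sqrt m\,\tau\varepsilon .$$

(b) If $A\in C^{p+1}$ and $h\le h_*$, then methods (1) and (2) satisfy

$$\max_{t_n\le T}\|Y_n-A(t_n)\|\le C\big(\delta+\gamma\sqrt m\,\varepsilon+h^p\big),$$

where $C$ depends only on $p$, $L$, $B$, $T$ and $\max_t\|A^{(p+1)}(t)\|$.

For the symmetric step we assume the same smoothness as in the counterexample [10].

**(A3)** $F$ is $C^2$ in $(t,Y)$ in the real sense, with first and second derivatives bounded by $L_2$.

Define the *lift* $\mathcal L_\lambda$ as follows. Centre the network at each edge in turn, and replace every singular value $s$ of the bond matrix by $\max(s,\lambda)$. Regularizing small singular values is an old device in quantum dynamics [16]. The point here is the level at which it is done.

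**Theorem 2.** Assume (A1)–(A3). There are $K_0\ge1$, $h_0>0$ and $C$, depending only on $m,\gamma,B,\Lambda,L_2,T$, such that the following hold for $h\le h_0$.

(a) Let $Y_0=Y^0$ and $Y_{n+1}=\Psi_{t_n,h}(Y_n)$. Let $n_{\rm bad}$ be the number of steps with $\sigma(Y_n)<K_0h^2$. Then

$$\max_{t_n\le T}\|Y_n-A(t_n)\|\le C\big(\delta+\varepsilon+(1+n_{\rm bad})h^2\big).$$

(b) Let $\lambda\ge K_0h^2$, $Y_0=\mathcal L_\lambda Y^0$ and $Y_{n+1}=\mathcal L_\lambda\Psi_{t_n,h}(Y_n)$. Then

$$\max_{t_n\le T}\|Y_n-A(t_n)\|\le C\big(\delta+\sqrt r\,(\varepsilon+\lambda)\big).$$

In particular, $\lambda=K_0h^2$ gives a robust second-order method.

**Theorem 3.** There are $c,\omega_0>0$ with the following property. For every $\omega\ge\omega_0$ and all sufficiently small $h$ with $1/h\in\mathbb N$, there is a problem for $3\times3$ matrices with $r=2$ such that:

- (A1)–(A3) hold with $T=1$, $\rho=\infty$, $\delta=0$, $\varepsilon=\sqrt2h^2$, and absolute constants $B,L,L_2$;
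- the iterates of Theorem 2(a) satisfy $\sigma(Y_n)\ge ch^2/\omega$ for all $n$, and $\|Y_{1/h}-A(1)\|\ge c\,\omega h^2$.

Since $\omega$ is arbitrary, no function $o(h^2)$ can serve as the threshold in Theorem 2(a) or as the lifting level in Theorem 2(b). A lifting level with $\lambda/h^2\to\infty$ loses second order already for $F=0$ and $A=0$.

## 3. Algebra of the sweep

Suppose that $U\otimes V\subset\mathcal V$ at edge $j$, with $\dim U=\dim V=r_j$. Let $P_U,Q_V$ be the corresponding projectors. The elements of rank $r_j$ are dense in $U\otimes V$, so (A2) and continuity give

$$\|P_U^\perp Q_V^\perp F(t,X)\|\le\varepsilon\qquad\text{for all }X\in U\otimes V\text{ with }\|X-A(t)\|<\rho. \tag{3}$$

The projectors $P_1,\dots,P_m$ of a sweep commute, since any two either act on disjoint factors or have nested ranges. Put $G_j=P_1\cdots P_j$ and $G_0=I$.

Let $D_j$ be the product of those $P_k$ with $k<j$ for which $k$ lies outside the subtree of $j$. It is a right projector at edge $j$. The space $V_j$ is built from a network that contains these finished subtrees, so $Q_j\le D_j$. Define

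$$\Pi_j=\widehat P_j-P_j,\qquad N_j=\Pi_j(D_j-Q_j),\qquad N=\sum_jN_j .$$

Since $G_{j-1}=\widehat P_jD_j$ and $G_j=P_jD_j$, we have $G_{j-1}-G_j=\Pi_jQ_j+N_j$. Hence the operators $G_m$, $\Pi_kQ_k$ and $N_k$ are mutually orthogonal projectors, and

$$G_j=G_m+\sum_{k>j}(\Pi_kQ_k+N_k),\qquad 0\le j\le m. \tag{4}$$

Also $Y^{(j)}\in U_j\otimes V_j\subset\operatorname{ran}G_j$. Since $N_j\le P_j^\perp Q_j^\perp$, estimate (3) gives

$$\|N_jF(t,X)\|\le\varepsilon\qquad\text{for }X\in U_j\otimes V_j\text{ with }\|X-A(t)\|<\rho. \tag{5}$$

Moreover, $G_j\mathcal V\subset\mathcal V$. At an edge $k\le j$, the rank bound follows from $P_kG_j=G_j$. At an edge $k>j$, each factor of $G_j$ is a left or a right operator and cannot increase the rank.

**Lemma 1.** For the sweep defining $\mathcal R(Y,\Delta)$,

$$(D_j-Q_j)Y=0\quad\text{for all }j,\qquad\mathcal R(Y,\Delta)=(I-N)(Y+\Delta).$$

If $\|Y-A(t)\|<\rho$ and $f=F(t,Y)$, then for small $\tau>0$,

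$$\|\mathcal R(Y,\tau f)-Y-\tau f\|\le\sqrt m\,\tau(\varepsilon+LB\tau). \tag{6}$$

*Proof.* Summing the substeps gives

$$Y^{(k)}=Y+\sum_{l\le k}\Pi_lQ_l\Delta,\qquad \mathcal R(Y,\Delta)=Y+(I-N)\Delta .$$

Applying $G_k$ to the first identity gives $Y^{(k)}=G_kY$. When the walk descends edge $j$, the current tensor is therefore $D_jY$, and it lies in the range of $Q_j$. Thus $(D_j-Q_j)Y=0$. It follows that $NY=0$, which proves the formula for $\mathcal R$.

For $\Delta=\tau f$ we have $\|Y^{(j)}-Y\|\le\tau B$. By (5), $\|N_jf\|\le\varepsilon+LB\tau$. Orthogonality of the $N_j$ gives (6). ∎

## 4. A cone estimate for the exact flow

Assumption (A2) concerns one pair of projectors at each point. Because it holds in a neighbourhood, it controls every pair. Set

$$a=3\gamma\varepsilon,\qquad b=2\sqrt\gamma\,\Lambda .$$

**Lemma 2.** Let $X\in\mathcal V$ and $\|X-A(t)\|\le\rho/2$. At any edge, for every left projector $\Pi$ and every right projector $\Pi'$,

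$$\|\Pi\Pi'F(t,X)\|\le2\gamma\varepsilon+b\big(\|\Pi X\|+\|\Pi'X\|\big).$$

*Proof.* Write $f=F(t,X)$. Centre the network at the given edge $j$, so that $X\in U\otimes V$. Letting the two adjacent vertex tensors vary freely gives spaces $\widehat U\supset U$ and $\widehat V\supset V$, whose dimensions are the two numbers $n_{x,j}$. Any $r_j$-dimensional subspaces $U'\subset\widehat U$ and $V'\subset\widehat V$ satisfy $U'\otimes V'\subset\mathcal V$. Their projectors $P',Q'$ obey

$$\|P'^\perp Q'^\perp f\|\le\varepsilon+\Lambda\|X-P'Q'X\|\le\varepsilon+\Lambda\big(\|P'^\perp X\|+\|Q'^\perp X\|\big). \tag{7}$$

Indeed, if $\|X-P'Q'X\|<\rho/2$, use (3) at $P'Q'X$ and the Lipschitz bound. Otherwise use $\|f\|\le B\le\Lambda\rho/2$.

Let $P$ project onto $U$. Choose an orthonormal basis $u_l$ of $U$ such that $P\Pi P=\sum_lp_lu_lu_l^*$, where $0\le p_l\le1$. By the definition of $\gamma$, the indices can be divided into $\gamma-1$ groups, each of size at most $\dim\widehat U-r_j$.

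For the group $\alpha\in\{1,\dots,\gamma-1\}$, select each of its indices $l$ with probability $p_l$. In the basis of $U$, replace the selected $u_l$ by orthonormal vectors from $\widehat U\ominus U$. Let $E_\alpha$ project onto the orthogonal complement of the resulting space. Then $E_\alpha$ dominates $\sum_{l\text{ selected}}u_lu_l^*$ and agrees with this sum on $U$. With $E_0=P^\perp$, we obtain

$$\Pi\le2P^\perp+2P\Pi P\le2\sum_{\alpha=0}^{\gamma-1}\mathbb E\,E_\alpha,\qquad\sum_{\alpha=0}^{\gamma-1}\mathbb E\|E_\alpha X\|^2=\|\Pi X\|^2 .$$

Construct right projectors $E'_\beta$ from $\Pi'$ in the same way, independently. Inequalities between positive semidefinite operators are preserved by tensor products, so

$$\|\Pi\Pi'f\|\le2\Big(\sum_{\alpha,\beta=0}^{\gamma-1}\mathbb E\|E_\alpha E'_\beta f\|^2\Big)^{1/2}.$$

Apply (7) to each term and use Minkowski's inequality. The right-hand side is at most $2\gamma\varepsilon+2\sqrt\gamma\Lambda(\|\Pi X\|+\|\Pi'X\|)$. ∎

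**Lemma 3.** Let $G$ be a projector with $G\mathcal V\subset\mathcal V$. Let $Y=GY\in\mathcal V$ satisfy $\|Y-A(t)\|\le\rho/4$, and let $Z$ solve $\dot Z=GF(s,Z)$ with $Z(t)=Y$. For $t\le s\le\min(t+h_*,T)$, at every edge and for all left and right projectors $\Pi,\Pi'$,

$$\|\Pi\Pi'F(s,Z(s))\|\le a+b\big(\|\Pi Z(s)\|+\|\Pi'Z(s)\|\big).$$

*Proof.* Let $d(s)$ be the distance from $Z(s)$ to the closed set $\mathcal V\cap\operatorname{ran}G$, and let $X$ be a nearest point. Since $d(s)\le\|Z(s)-Y\|\le Bh_*$, we have

$$\|X-A(s)\|\le\rho/4+3Bh_*\le\rho/2 .$$

Compare $Z(s+\tau)$ with $G\mathcal R(X,\tau F(s,X))$, which lies in the same closed set. By (6),

$$d(s+\tau)\le(1+L\tau)d(s)+\sqrt m\,\varepsilon\tau+o(\tau).$$

Gronwall's inequality gives $d(s)\le2\sqrt m\,h_*\varepsilon$. Now apply Lemma 2 at $X$. Replacing $X$ by $Z(s)$ on both sides costs at most $(L+2b)d(s)\le6b\sqrt m\,h_*\varepsilon\le\varepsilon$. ∎

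The next lemma says that the row space of such a curve turns slowly, up to an additive error. We use matrix notation, so right projectors now multiply from the right.

**Lemma 4.** Let $Z$ be a $C^1$ matrix-valued function on $[0,\tau]$ such that

$$\|\Pi\dot Z\Pi'\|\le a+b\big(\|\Pi Z\|+\|Z\Pi'\|\big)\quad\text{for all projectors }\Pi,\Pi'. \tag{8}$$

(i) Let $Q$ be a projector with $Z(0)Q=Z(0)$, and suppose that $\kappa:=16b\tau\le1$. Then for every projector $\Pi$,

$$\|\Pi Z(\tau)Q^\perp\|\le\kappa\|\Pi Z(\tau)Q\|+3a\tau .$$

(ii) Every ordered singular value $\varsigma$ of $Z$ satisfies $\varsigma(\tau)\ge e^{-2b\tau}\varsigma(0)-a\tau$.

*Proof.* (i) Put $\mu(s)=\kappa^2s/\tau$ and $J(s)=Q^\perp-\mu(s)Q$. Define

$$\phi(s)=\max_\Pi\operatorname{tr}(\Pi ZJZ^*)=\max_\Pi\big(\|\Pi ZQ^\perp\|^2-\mu\|\Pi ZQ\|^2\big).$$

This is the sum of the positive eigenvalues of $ZJZ^*$. It is Lipschitz, and $\phi(0)=0$.

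Fix an interior point where $\phi$ is differentiable. Let $\Pi$ be the spectral projector for the strictly positive eigenvalues at this point. With $\Pi$ held fixed, $\operatorname{tr}(\Pi ZJZ^*)$ touches $\phi$ from below. Hence

$$\tau\dot\phi=2\tau\operatorname{Re}\operatorname{tr}(\Pi\dot ZJZ^*\Pi)-z^2,\qquad z:=\kappa\|\Pi ZQ\|. \tag{9}$$

Set $w=(\phi+2z^2)^{1/2}$. From $\mu\le\kappa^2\le1$ we get $\|\Pi ZQ^\perp\|^2\le\phi+z^2$, and therefore

$$\|\Pi ZJ\|\le w,\qquad\kappa\|\Pi Z\|\le w .$$

Let $\Pi'$ project onto the range of $JZ^*\Pi$. We claim that $\|Z\Pi'\|^2\le\phi$. This is trivial if $\Pi=0$. Otherwise write $\Pi=UU^*$, where $U^*U=I$ and $ZJZ^*U=U\Gamma$ with $\Gamma>0$. Put $W=JZ^*U$. Then $ZW=U\Gamma$, and $J^2\ge J$ gives $W^*W\ge\Gamma$. Since $\Pi'=W(W^*W)^{-1}W^*$,

$$\|Z\Pi'\|^2=\operatorname{tr}\big(\Gamma(W^*W)^{-1}\Gamma\big)\le\operatorname{tr}\Gamma=\phi ,$$

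as claimed.

Because $b\tau=\kappa/16$, assumption (8) now gives $\tau\|\Pi\dot Z\Pi'\|\le a\tau+w/8$. Insert $\Pi'$ after $\dot Z$ in (9), and use Cauchy–Schwarz and $z^2=(w^2-\phi)/2$:

$$\tau\dot\phi\le2\Big(a\tau+\frac w8\Big)w-z^2=2a\tau w-\frac{w^2}4+\frac\phi2\le4a^2\tau^2+\frac\phi2 .$$

Thus $\phi(\tau)\le8(e^{1/2}-1)a^2\tau^2\le9a^2\tau^2$, which implies (i).

(ii) The function $\varsigma$ is Lipschitz. Where it is positive, its right derivative equals $\operatorname{Re}u^*\dot Zv$ for some pair of unit singular vectors $u,v$ belonging to it. This is first-order perturbation theory for the Hermitian matrix $ZZ^*$, and it holds also for multiple eigenvalues [15, Ch. II, §5].

Taking $\Pi=uu^*$ and $\Pi'=vv^*$ in (8) gives $\dot\varsigma\ge-a-2b\varsigma$. On the set where $\varsigma=0$, the derivative vanishes almost everywhere, so the inequality holds almost everywhere on $[0,\tau]$. Integration gives (ii). ∎

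## 5. Proof of Theorem 1

(a) Write $Y_+=\mathcal R(Y,\Delta)$, $Z_+=Z(t+\tau)$ and $e=\|Y_+-Z_+\|$. By Lemma 3 with $G=I$, the curve $Z$ satisfies (8) at every edge. Also $\kappa=16b\tau\le1/(2\sqrt m)$.

At edge $j$, the right projector $Q=I-(D_j-Q_j)$ fixes $Y$, by Lemma 1. Apply Lemma 4(i) with this $Q$ and with $\Pi=\Pi_j$. Since $Y_+\in\operatorname{ran}G_m$, we have $\Pi_jY_+=0$. Therefore

$$\|N_jZ_+\|\le\kappa\|\Pi_jZ_+\|+3a\tau\le\kappa e+3a\tau .$$

The $N_j$ are mutually orthogonal, so $\|NZ_+\|\le e/2+3\sqrt m\,a\tau$. By Lemma 1,

$$Y_+-Z_+=(I-N)(Y+\Delta-Z_+)-NZ_+ .$$

Hence $e\le2\|Y+\Delta-Z_+\|+6\sqrt m\,a\tau$, which is (a).

(b) Put $\hat\varepsilon=\gamma\sqrt m\,\varepsilon$. By Gronwall's inequality, the increments of $Z$ and $A$ over $[t,t+\tau]$ differ by at most $2L\tau\|Y-A(t)\|$. Part (a) therefore gives

$$\|\mathcal R(Y,\Delta)-A(t+\tau)\|\le(1+6L\tau)\|Y-A(t)\|+2\|\Delta-A(t+\tau)+A(t)\|+18\tau\hat\varepsilon . \tag{10}$$

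Let $e_n=\|Y_n-A(t_n)\|$. The quadrature rules in (1) and (2), applied to $\dot A$, have error at most $Ch^{p+1}$.

For method (1), put $d_k=\max_i\|X_i^k-A(t_n+c_ih)\|$. Then $d_0\le e_n+Bh$, and (10) gives

$$d_{k+1}\le e_n+Ch\,(e_n+d_k+h^p+\hat\varepsilon).$$

By induction, $d_k\le e_n+C_k\big(h(e_n+h^p+\hat\varepsilon)+h^{k+1}\big)$. Taking $k=p$ yields

$$e_{n+1}\le(1+Ch)e_n+Ch(h^p+\hat\varepsilon).$$

For method (2), estimate (10) gives the same recursion directly, with $\max_{k\le n}e_k$ in place of $e_n$. The discrete Gronwall inequality finishes the proof. ∎

**Remark.** Under (A2), no method with values in $\mathcal V$ can avoid the factor $\sqrt m$. Take a path with an even number $d=m+1$ of vertices, $H_x=\mathbb R^2$ and all $r_j=1$, so that $\gamma=2$. Let $\Omega_i$ generate the plane rotation from $e_1\otimes e_1$ towards $e_2\otimes e_2$ on the vertices $2i-1,2i$. Set

$$F(Y)=\frac{\varepsilon\sum_i\Omega_iY}{\max(1,\|Y\|)},\qquad A(0)=e_1^{\otimes d},\qquad\varepsilon\le1/d .$$

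Then (A1) holds with $L=B=1$. At most one term crosses each edge, so (A2) holds. Matricizing with respect to the odd and even vertices gives $\operatorname{dist}(A(1),\mathcal V)^2\ge1-\cos^d\varepsilon$, which is asymptotic to $d\varepsilon^2/2$ as $\varepsilon\to0$.

## 6. Proof of Theorem 2

In this section, constants depend only on the quantities listed in Theorem 2. Consider one symmetric step from $Y\in\mathcal V$ with $\|Y-A(t)\|\le\rho/8$. All intermediate tensors lie within $(2m+1)Bh$ of $Y$. With

$$h_0=\min\Big(h_*,\frac1{4(2m+1)\Lambda}\Big),$$

they lie within $\rho/4$ of $A(t)$, so (5) and Lemma 3 apply to them.

Put $\tau=h/2$ and $t_*=t+\tau$. Let $M$ be the result of the forward sweep.

When the reverse sweep reaches edge $j$, the tensors at the vertices $k\le j$ have not changed since the forward sweep. It therefore uses the same $P_j$ and $\widehat P_j$, but a new right space $V_j'$ with projector $Q_j'\le D_j$. Relations (4) and (5) also hold with $Q_j'$, $V_j'$ and $N_j'=\Pi_j(D_j-Q_j')$.

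Let $\widetilde Y^{(j)}\in U_j\otimes V_j'$ be the tensor just before the reverse S-step at edge $j$, and put $\widetilde Y^{(0)}=\Psi_{t,h}(Y)$. Define

$$\theta=\max_j\|Q_j-Q_j'\|_2\le1 .$$

For $0\le j\le m$, let $Z_j$ solve

$$\dot Z_j=G_jF(s,Z_j),\qquad Z_j(t)=Y^{(j)}.$$

In particular, $Z_0$ is the exact solution through $Y$.

**Lemma 5.** For $0\le j\le m$,

$$\|M-Z_j(t_*)\|\le C(h\varepsilon+h^2),\qquad\|\widetilde Y^{(j)}-Z_j(t+h)\|\le C(h\varepsilon+h^3+h^2\theta).$$

*Proof.* Put $f=F(t_*,M)$. Along all substeps and along $Z_j$, we have $F=f+O(h)$. By (5), $N_kf=O(\varepsilon+h)$. Summing the forward substeps after $Y^{(j)}$ and using (4) gives

$$M-Y^{(j)}=\tau\Big(G_j-\sum_{k>j}N_k\Big)f+O(h^2)=\tau G_jf+O(h\varepsilon+h^2).$$

Since $Z_j(t_*)-Y^{(j)}=\tau G_jf+O(h^2)$, the first bound follows.

Number the forward substeps by $\nu=1,\dots,2m+1$, and write them as $\dot y_\nu=\Theta_\nu F(s,y_\nu)$. Write the corresponding reverse substeps as $\dot y_\nu'=\Theta_\nu'F(s,y_\nu')$. Then $\|\Theta_\nu-\Theta_\nu'\|_2\le\theta$. For $0\le s\le\tau$,

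$$y_\nu(t_*-s)=M-s\Theta_\nu f-\tau\sum_{\mu>\nu}\Theta_\mu f+O(h^2),$$

$$y_\nu'(t_*+s)=M+s\Theta_\nu'f+\tau\sum_{\mu>\nu}\Theta_\mu'f+O(h^2).$$

The sum of these two tensors is $2M+O(h^2+h\theta)$. Let $F_\nu$ and $F_\nu'$ be the values of $F$ at these two tensors, at the times $t_*-s$ and $t_*+s$. Taylor expansion at $(t_*,M)$ gives

$$F_\nu+F_\nu'=2f+O(h^2+h\theta).$$

For any operators $\Theta,\Theta'$ of norm at most one with $\|\Theta-\Theta'\|_2\le\theta$, it follows that

$$\Theta F_\nu+\Theta'F_\nu'-(\Theta+\Theta')f=\Theta(F_\nu+F_\nu'-2f)+(\Theta'-\Theta)(F_\nu'-f)=O(h^2+h\theta). \tag{11}$$

First apply (11) to $N_k,N_k'$ along the two S-steps at edge $k$. By (5),

$$(N_k+N_k')f=O(\varepsilon+h^2+h\theta).$$

Next apply (11) to $\Theta_\nu,\Theta_\nu'$, integrate in $s$, and sum over $\nu>2j$. By (4) and its primed version,

$$\widetilde Y^{(j)}-Y^{(j)}=hG_jf-\tau\sum_{k>j}(N_k+N_k')f+O(h^3+h^2\theta)=hG_jf+O(h\varepsilon+h^3+h^2\theta).$$

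On the other hand, the midpoint quadrature rule and the first bound give

$$Z_j(t+h)-Y^{(j)}=hG_jF(t_*,Z_j(t_*))+O(h^3)=hG_jf+O(h^2\varepsilon+h^3).$$

Subtracting proves the second bound. ∎

**Lemma 6.** There is $K_0\ge1$ such that $\sigma(Y)\ge\lambda\ge K_0h^2$ implies

$$\theta\le C\Big(h+\frac{h\varepsilon}\lambda\Big),\qquad\|\Psi_{t,h}(Y)-Z_0(t+h)\|\le C(h\varepsilon+h^3).$$

*Proof.* Since $h^2\le\lambda$, the second bound follows from the first and Lemma 5. If $h\varepsilon>\lambda/K_0$, the first bound follows from $\theta\le1\le K_0h\varepsilon/\lambda$.

Assume therefore that $h\varepsilon\le\lambda/K_0$. Both errors in Lemma 5 are then at most $C\lambda/K_0$. Here and in the rest of the proof, $C$ is independent of $K_0$.

Fix an edge $j$. By Lemma 3, $Z_0$ satisfies (8) at this edge. So does $Z_j$, when regarded as a curve in the smaller matrix space $\operatorname{ran}(P_jD_j)$. Indeed, $\Pi\Pi'\dot Z_j=\Pi\Pi'F(s,Z_j)$ whenever $\Pi\le P_j$ and $\Pi'\le D_j$.

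Apply Lemma 4(ii) to $Z_0$ on $[t,t_*]$ and to $Z_j$ on $[t_*,t+h]$. Both curves are within $C\lambda/K_0$ of $M$ at time $t_*$, and $Z_j(t+h)$ is within $C\lambda/K_0$ of $\widetilde Y^{(j)}$. Singular values are 1-Lipschitz and $2bh\le1/16$. For $K_0$ large enough, we conclude that

$$\sigma_j(\widetilde Y^{(j)})\ge e^{-2bh}\lambda-C\lambda/K_0\ge\lambda/2. \tag{12}$$

Now apply Lemma 4(i) to $Z_j$ on $[t,t+h]$, with $Q=Q_j$ and $\Pi=uu^*$ for a unit vector $u\in U_j$. Write $\Pi\widetilde Y^{(j)}=u\otimes v$. Together with Lemma 5, this gives

$$\|Q_j^\perp v\|\le16bh\|v\|+C(h\varepsilon+h^3+h^2\theta).$$

By (12), $\|v\|\ge\lambda/2$, and $v$ takes every direction in $V_j'$ as $u$ varies. Since $V_j$ and $V_j'$ have equal dimension,

$$\|Q_j-Q_j'\|_2=\|Q_j^\perp Q_j'\|_2\le C\Big(h+\frac{h\varepsilon}\lambda\Big)+\frac C{K_0}\theta .$$

Take the maximum over $j$, and choose $K_0\ge2C$ to absorb the last term. ∎

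*Proof of Theorem 2(a).* By Lemma 5, every step has local error $O(h\varepsilon+h^2)$. By Lemma 6, a step with $\sigma(Y_n)\ge K_0h^2$ has local error $O(h\varepsilon+h^3)$. The exact flow amplifies the initial error and each local error by at most $e^{LT}$. Summation gives the claim. ∎

*Proof of Theorem 2(b).* We first show that lifting at edge $j$ decreases no singular value at any other edge $k$. Write the singular value decomposition at $j$ as $X=\sum_ls_l\,u_l\otimes v_l$.

Suppose that edge $k$ lies on the side of the $v_l$; the other case is symmetric. Cut edge $k$, and consider the Gram matrix of $X$ on the component that does not contain edge $j$. Since the $u_l$ are orthonormal, this matrix equals $\sum_ls_l^2\Gamma_l$, where $\Gamma_l\ge0$ is the corresponding Gram matrix of $v_l$. Its eigenvalues are therefore nondecreasing in each $s_l$.

Each individual lift stays in a space $U\otimes V\subset\mathcal V$. Hence

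$$\mathcal L_\lambda X\in\mathcal V,\qquad\sigma(\mathcal L_\lambda X)\ge\lambda,\qquad\|\mathcal L_\lambda X-X\|\le m\sqrt r\,(\lambda-\sigma(X))_+ . \tag{13}$$

In particular, the initial error is at most $\delta+m\sqrt r\lambda$, and Lemma 6 applies at every step. Combining Lemma 6 with Lemma 4(ii) for $Z_0$ gives

$$\sigma(\Psi_{t_n,h}(Y_n))\ge e^{-2bh}\lambda-ah-C(h\varepsilon+h^3)\ge\lambda-Ch(\varepsilon+\lambda).$$

By (13), every lift after the initial one changes the tensor by at most $C\sqrt r\,h(\varepsilon+\lambda)$. The local error of the lifted method satisfies a bound of the same form. Summation as in (a) completes the proof. ∎

## 7. Proof of Theorem 3

As in [10], we rotate a small singular direction by a small forcing term. We choose a triangular tangential field, which allows the small singular component to be followed over the whole time interval.

Let $E_{ik}=e_ie_k^\top\in\mathbb R^{3\times3}$, and assume $\omega\ge1$ and $\omega h\le1$. Set

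$$\eta=h^2/\omega,\qquad u(t)=(0,\cos\omega t,\sin\omega t)^\top,\qquad W=uu^\top,\qquad R=\eta\dot W .$$

Fix a smooth compactly supported function $\chi$ that equals 1 on $\{\|X\|\le4\}$. With $\beta(t,X)=X_{21}-t$, define

$$F(t,X)=\chi(X)\big(E_{21}X+\beta(t,X)\,XE_{13}\big)+R(t).$$

The first term is tangent to the manifold of rank-two matrices. Moreover, $\|R\|=\sqrt2h^2$, and $\dot R,\ddot R$ are bounded by absolute constants. Thus (A1)–(A3) hold as stated. We take the solution

$$A(t)=E_{11}+tE_{21}+\eta W(t),\qquad Y_0=A(0).$$

Let $P(t)$ and $Q(t)$ project onto its column and row spaces. Then $P(t)^\perp R(t)Q(t)^\perp=0$.

Below, constants in $O(\cdot)$ may depend on $\omega$, whereas those in $O_*(\cdot)$ do not. Theorem 2(a) gives $\|Y_n-A(t_n)\|=O_*(h)$. For small $h$, it follows that $\chi=1$, $X_{11}=1+O_*(h)$ and $\beta=O_*(h)$ in all substeps.

**Step 1: the form of one step.** Step $n$ consists of five substeps: K, S, a root step of length $h$, S, and K. It uses one left projector $P_n$. The right projector is $Q_n$ in the first two substeps and $Q_{n+1}$ in the last two. With $Q$ denoting the relevant one, the equations are

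$$\begin{aligned}
\text{K:}\quad&\dot X=E_{21}X+\beta XE_{13}Q+RQ,\\
\text{S:}\quad&\dot X=-P_nE_{21}X-\beta XE_{13}Q-P_nRQ,\\
\text{root:}\quad&\dot X=P_nE_{21}X+\beta XE_{13}+P_nR .
\end{aligned}$$

Let $\beta_1,\dots,\beta_5=O_*(h^2)$ be the integrals of $\beta$ along the five substeps. Regard $\beta$ as a known function of time and apply variation of constants. The left propagators involving $P_n$ cancel, and $e^{hE_{21}}=I+hE_{21}$. Hence

$$Y_{n+1}=(I+hE_{21})Y_n(I+e_1q_n^\top)+\int_{t_n}^{t_{n+1}}\big(R-P_n^\perp RQ^\perp\big)\,ds+O(\eta h^2). \tag{14}$$

Here $Q=Q_n$ on the first half of the interval, $Q=Q_{n+1}$ on the second half, and

$$q_n=(\beta_1-\beta_2)Q_ne_3+\beta_3e_3+(\beta_5-\beta_4)Q_{n+1}e_3+O_*(h^4). \tag{15}$$

**Step 2: the small singular component.** Consider the Schur complement

$$\Sigma(X)=X-\frac{Xe_1e_1^\top X}{X_{11}},\qquad d_n=\|\Sigma(Y_n)/\eta-W(t_n)\|.$$

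Then $d_0=0$. Suppose that $d_n\le1/2$. The matrix $Y_n$ has rank at most two, and it arises from $(Y_n)_{11}E_{11}+\Sigma(Y_n)$ by uniformly well-conditioned row and column operations. Thus $\Sigma(Y_n)$ has rank one, and $\sigma(Y_n)\ge c\eta$.

The column space of $Y_n$ is spanned by its first column and the columns of $\Sigma(Y_n)$, and likewise for rows. These spaces are therefore within $O(h+d_n)$ of those of $A(t_n)$.

Every intermediate matrix has rank at most two and has the form $(I+O(h))Y_n(I+O(h))+O(\eta h)$. Its column and row spaces consequently differ from those of $Y_n$ by $O(h)$. This gives

$$P_n=P(t_n)+O(h+d_n),\qquad Q_n=Q(t_n)+O(h+d_n),\qquad Q_{n+1}-Q_n=O(h). \tag{16}$$

It follows that the integral in (14) equals $\eta\big(W(t_{n+1})-W(t_n)\big)+O(\eta h(h+d_n))$.

The two factors multiplying $Y_n$ in (14) leave $\Sigma$ unchanged, and $W$ has zero first row and column. Therefore

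$$d_{n+1}\le d_n+O(h(h+d_n)).$$

By induction, $d_n=O(h)$ on all of $[0,1]$ for small $h$. In particular, $\sigma(Y_n)\ge ch^2/\omega$ for all $n$.

**Step 3: the error.** Put $\pi_n=(P_n)_{22}$ and $\beta^0=\beta(t_n,Y_n)$. In the five substeps, $\dot X_{21}$ equals $1,-\pi_n,\pi_n,-\pi_n,1$ respectively, up to $O_*(h)$. Integrating twice gives, up to $O_*(h^3)$,

$$\beta_1=\beta_5=\frac h2\beta^0,\qquad\beta_2=\frac h2\beta^0+\frac{h^2}8(1-\pi_n),\qquad\beta_4=\frac h2\beta^0-\frac{h^2}8(1-\pi_n).$$

By (15) and Step 2, the $(1,2)$ entry of (14) becomes

$$(Y_{n+1})_{12}-(Y_n)_{12}=\frac{h^2}8(1-\pi_n)(Q_{n+1}-Q_n)_{23}+O_*(h^3)+O(h^4).$$

Sum over $n$. By (16), we may replace $\pi_n$ by $P(t_n)_{22}$ at a total cost of $O(h^3)$. By summation by parts, we may then replace $Q_n$ by $Q(t_n)$ at the same cost. The exact projectors satisfy

$$1-P(t)_{22}=\frac{\sin^2\omega t}{1+t^2\sin^2\omega t},\qquad Q(t)_{23}=\sin\omega t\cos\omega t .$$

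We obtain

$$(Y_{1/h})_{12}=\frac{\omega h^2}8I_\omega+O_*(h^2)+O(h^3),\qquad I_\omega=\int_0^1\frac{\sin^2\omega t\,\cos2\omega t}{1+t^2\sin^2\omega t}\,dt .$$

The function $g_t(z)=z/(1+t^2z)$ is strictly increasing on $[0,1]$. Since $\cos2\varphi=1-2\sin^2\varphi$ has mean zero, periodic averaging gives

$$\lim_{\omega\to\infty}I_\omega=\int_0^1\frac1\pi\int_0^\pi\big(g_t(\sin^2\varphi)-g_t(\tfrac12)\big)(1-2\sin^2\varphi)\,d\varphi\,dt<0 .$$

Finally, $A(1)_{12}=0$. Taking first $\omega$ large and then $h$ small yields $\|Y_{1/h}-A(1)\|\ge c\,\omega h^2$. ∎

## References

1. C. Lubich, B. Vandereycken, H. Walach, *Time integration of rank-constrained Tucker tensors*, SIAM J. Numer. Anal. 56 (2018); arXiv:1709.02594.
2. C. Lubich, I. Oseledets, *A projector-splitting integrator for dynamical low-rank approximation*, BIT 54 (2014).
3. E. Kieri, C. Lubich, H. Walach, *Discretized dynamical low-rank approximation in the presence of small singular values*, SIAM J. Numer. Anal. 54 (2016).
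4. G. Ceruti, C. Lubich, H. Walach, *Time integration of tree tensor networks*, SIAM J. Numer. Anal. 59 (2021).
5. J. Haegeman, C. Lubich, I. Oseledets, B. Vandereycken, F. Verstraete, *Unifying time evolution and optimization with matrix product states*, Phys. Rev. B 94 (2016).
6. E. Kieri, B. Vandereycken, *Projection methods for dynamical low-rank approximation of high-dimensional problems*, Comput. Methods Appl. Math. 19 (2019).
7. A. Rodgers, A. Dektor, D. Venturi, *Adaptive integration of nonlinear evolution equations on tensor manifolds*, arXiv:2008.00155.
8. J. Kusch, D. Sulz, *Robust second-order time integration of tree tensor networks*, arXiv:2610.11747.
9. S. Zhang, J. Hu, *Robust high-order projector-splitting integrators*, arXiv:2608.17157.
10. S. Zhang, *A counterexample to robust second-order convergence of the Strang projector-splitting integrator*, arXiv:2608.12893.
11. F. Nobile, S. Riffaud, *Robust high-order low-rank BUG integrators based on explicit Runge–Kutta methods*, arXiv:2502.07040.
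12. C. D. Hauck, J. Kusch, S. Schotthöfer, *High-order robust basis-update & Galerkin integrators for dynamical low-rank approximation*, arXiv:2608.27749.
13. S. Zhang, *Robust high-order BUG integrators without basis augmentation*, arXiv:2611.15175.
14. W. Hackbusch, *Tensor Spaces and Numerical Tensor Calculus*, Springer, 2012.
15. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
16. H.-D. Meyer, F. Gatti, G. A. Worth (eds.), *Multidimensional Quantum Dynamics: MCTDH Theory and Applications*, Wiley-VCH, 2009.
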